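\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\symmtf}{\mathring{\mathrm{symm}}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dVol}{\mathrm{dVol}}
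\newcommand{\gb}{\overline{g}}
\newcommand{\Wb}{\overline{\mathrm{W}}}
\newcommand{\sbar}{\overline{s}}
\newcommand{\EYM}{\mathcal{E}_{\mathrm{YM}}}
\newcommand{\cinf}{\mathfrak{c}_{\infty}(g)}

\begin{document}

\title{Nahm poles, 0-instantons and the 't Hooft ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Usula's theorems on self-dual connections with a
Nahm pole along the boundary of an asymptotically hyperbolic 4-manifold:
the expansion is log-smooth, its first log coefficient is twice the
anti-self-dual Weyl tensor, and the renormalized Yang--Mills energy is minus
a Chern--Simons invariant. We compare the instanton with an explicit
connection of 't Hooft type, built from the Levi-Civita connection on
anti-self-dual 2-forms. The Weyl tensor is visibly part of the curvature of
this connection, so one recursion gives both the expansion and the
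obstruction to smoothness. The energy formula follows from one scalar ODE,
which also computes the renormalized energy whenever the boundary is totally
geodesic in a geodesic compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper combines three classical themes: asymptotic
expansions in \emph{conformally compact geometry}, the \emph{self-duality
equation} in four dimensions, and the \emph{Nahm pole} boundary conditions
of gauge theory.

The model for the first theme is the Fefferman--Graham expansion of a
Poincar\'e--Einstein metric \cite{FG}. Its coefficients are determined
recursively up to a critical order. At that order a free term appears, and
possibly a logarithm, whose coefficient is a conformal invariant.

Nahm poles along the boundary of a 4-manifold were used by Witten \cite{Wi}
in his approach to knot invariants through the Kapustin--Witten equations,
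and were analysed by Mazzeo and Witten \cite{MW}. For those equations on a
cylinder, He \cite{He} computed the expansion of a solution and showed that
logarithms are absent exactly when the boundary is Einstein. Connections
which themselves have such a pole were studied by Fine, Herfray, Krasnov and
Scarinci \cite{FHKS}, in a gauge-theoretic description of Einstein metrics.

Recently Usula \cite{Us} considered self-dual $\SU(2)$ connections with a
Nahm pole on an asymptotically hyperbolic 4-manifold, called
\emph{$0$-instantons}, and proved three main theorems about them. We give a
simpler, self-contained proof of all three.

\subsection*{Main results of the paper}

Let $(X^4,g)$ be oriented and asymptotically hyperbolic, with boundary $Y$.
A metric $h_0$ in the conformal infinity $\cinf$ determines a collar in which
\[
\gb:=x^2g=dx^2+h(x),\qquad h(x)\sim h_0+h_1x+h_2x^2+\cdots .
\]
In a gauge parallel along $\partial_x$, a $0$-instanton $A$ becomes a family
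$\alpha(x)$ of connections over $Y$, its \emph{geodesic normal family}. All
$0$-instantons are assumed polyhomogeneous. The following statements are due
to Usula \cite{Us}, except for the last formula of the third.

\begin{thm*}[Theorem \ref{thm:expansion}]
The geodesic normal family of a $0$-instanton has an expansion
\[
\alpha(x)\sim\theta x^{-1}+\alpha_0+\sum_{k\geq1}\ \sum_{0\leq l\leq(k+1)/2}
\alpha_{k,l}\,x^k(\log x)^l ,
\]
where $\theta$ is the soldering form of $h_0$. With $\alpha_1=\alpha_{1,0}$:
\begin{enumerate}
\item $\alpha_0$ is determined by $h_0,h_1$;
\item $\alpha_{1,1}$, $\tr\alpha_1$ and $\sk\alpha_1$ are determined by
$h_0,h_1,h_2$;
\item the symmetric trace-free part $\symmtf\alpha_1$ is formally free;
\item for $k\geq2$, $\alpha_{k,l}$ is determined by $\symmtf\alpha_1$ and
$h_0,\dots,h_{k+1}$.
\end{enumerate}
\end{thm*}

The coefficient $\alpha_{1,1}$ is the \emph{$0$-instanton obstruction tensor}.
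Write $\Wb^-$, $\Wb^E$, $\Wb^B$ for the anti-self-dual, electric and magnetic
parts of the Weyl tensor of $\gb$, with a subscript $0$ for restriction to $Y$.

\begin{thm*}[Theorem \ref{thm:obstruction}]
The obstruction tensor equals $2\Wb^-_0=2\Wb^B_0-2\Wb^E_0$ and is conformally
invariant. For each $0$-instanton $A$, the following are equivalent:
\begin{enumerate}
\item the obstruction tensor vanishes;
\item $\Wb^-$ vanishes along $Y$;
\item $A$ is gauge equivalent to a smooth $0$-connection.
\end{enumerate}
\end{thm*}

The Yang--Mills energy of $A$ outside the collar $\{x<t\}$ diverges as
$t\to0$. The constant term in its expansion is the \emph{renormalized energy}
${}^R\EYM(A)$.

\begin{thm*}[Theorem \ref{thm:energy}]
If $g$ is asymptotically Poincar\'e--Einstein to third order, then
${}^R\EYM(A)=-\CS_X(Y,\cinf)$. More generally, if $h_1=0$, then
\[
{}^R\EYM(A)=-\CS_X(Y,\cinf)+\frac1{64\pi^2}\int_Y\tr_{h_0}h_3\ \dVol_{h_0}.
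\]
\end{thm*}

Three points about these statements deserve mention. First, the derivative
counts are those of \cite[Theorem 5.10]{Us}. The summary in the introduction
of \cite{Us} allows one derivative of $h$ fewer, but \eqref{eq:O-geodesic}
shows that $\alpha_{1,1}$ does depend on $h_2$. Second, as in
\cite[Theorem 5.15]{Us}, the equivalence is proved for each instanton
separately. It gives the formulation ``every $0$-instanton is smooth modulo
gauge'' as soon as one $0$-instanton exists; existence is not addressed here
or in \cite{Us}. Third, as in the proof of \cite[Theorem 6.2]{Us}, the real
number $\CS_X$ is computed on the bundle carrying $A$, which the pole
identifies with a spinor bundle along $Y$. Thus ${}^R\EYM(A)$ is independent
of $A$ among instantons with the same residue.

\subsection*{The method and earlier work}

In \cite{Us} the Weyl tensor appears at the end of a computation. The Hodge
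star of $h(x)$ is differentiated twice in terms of curvature, a torsion
equation is solved for $\alpha_0$, the curvature of $\alpha_0$ is computed,
and the result is matched with the Gauss--Codazzi formulas for $\Wb^E$ and
$\Wb^B$. We avoid these steps by choosing a background whose curvature
already contains $\Wb^-$. Let $D$ be the Levi-Civita connection of $\gb$ on
the bundle $\Lambda^-$ of \emph{anti}-self-dual forms, and let $e$ and $H$ be
the soldering form and mean curvature of the level sets of $x$. We use
\[
B=D+\Bigl(\frac1x+\frac H2\Bigr)e .
\]
This connection has a Nahm pole, yet the anti-self-dual part of its curvature
is smooth up to $Y$, with symmetric trace-free component exactly $-2\Wb^-$
(Proposition \ref{prop:key}). The first two theorems then follow from the
recursion for $A-B$. For the energy, \cite{Us} determines the relevant parts
of $\alpha_1$ and $\alpha_{2,0}$ using a third derivative of the Hodge star.
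We integrate the trace of the self-duality equation over $Y$ instead.

The idea behind $B$ is classical. The Levi-Civita connection on $\Lambda^-$
is self-dual when the scalar curvature and the anti-self-dual Weyl tensor
vanish \cite{AHS}. For conformally flat metrics this is the ansatz of
't Hooft and Corrigan--Fairlie \cite{CF,JNR}; see \cite{La} for an exposition.
Our contribution is to use it as an approximate solution at a Nahm pole.
The analogous connection on $\Lambda^+$ is computed in a collar in
\cite{FHKS}, where the Chern--Simons functional also serves as a counterterm.
The operator $L$ below and the recursion in powers of $x$ and $\log x$ are
standard in this subject \cite{MW,He,Us}. The normal form for $A$ and the use
of transgression follow \cite{Us}, but no result of that paper is assumed.

\section{Conformally compact geometry}

\subsection{Definitions and conventions}

Let $X$ be a compact oriented 4-manifold with boundary $Y$. A metric $g$ on
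its interior is \emph{asymptotically hyperbolic} if, for a boundary defining
function $x$, the metric $\gb=x^2g$ is smooth on $X$ and $|dx|_{\gb}=1$ along
$Y$. The restrictions of these metrics $\gb$ to $Y$ form the conformal class
$\cinf$. By \cite[\S5]{GL}, each $h_0\in\cinf$ arises from a defining function,
unique near $Y$, for which $\gb=dx^2+h(x)$ on a collar
$[0,\varepsilon]\times Y$. We fix such a collar. Self-duality and the
Yang--Mills energy are conformally invariant, so we always compute with $\gb$.

We orient $Y$ by the outward normal $-\partial_x$. The Hodge stars of $\gb$
and $h(x)$ are $*$ and $\star$. A form is \emph{tangential} if it has no $dx$
component. For a tangential 1-form $p$ we have $*(dx\wedge p)=-\star p$, so
\[
\Sigma(p):=dx\wedge p+\star p=(1-*)(dx\wedge p)
\]
identifies $T^*Y$ with $\Lambda^-$, multiplying lengths by $\sqrt2$. The shape
operator of the level sets is $SV=-\overline\nabla_V\partial_x$, and
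$H=\tr S$. Thus $\partial_xh=-2h(S\,\cdot,\cdot)$.

Let $\mathcal R$ be the curvature operator of $\gb$ on $\Lambda^2$, normalized
to be the identity on the unit sphere, and let $\sbar$ be the scalar
curvature. We use the standard decomposition of $\mathcal R$ \cite[\S1]{AHS}:
its Weyl part $\Wb$ preserves $\Lambda^\pm$, and its
$\Lambda^-\to\Lambda^-$ block is
\begin{equation}\label{eq:block}
\Wb^-+\sbar/12 .
\end{equation}
Here $\Wb^-$ is symmetric and trace-free, and it is multiplied by
$e^{-2\psi}$ when $\gb$ is multiplied by $e^{2\psi}$. Using $\Sigma$, we
regard $\Wb^-$ as a family of endomorphisms of $T^*Y\simeq TY$.

In a positive orthonormal coframe $e^0=-dx,e^1,e^2,e^3$, put
$\Wb_{abcd}=\langle\Wb(e^a\wedge e^b),e^c\wedge e^d\rangle$ and
$\Sigma^i=\Sigma(e^i)$. The electric and magnetic parts%
\footnote{With this index convention, $\Wb^E=\frac12\tf\Ric(h_0)$ for a
product metric. This agrees with the Gauss--Codazzi formula for $\Wb^E$ used
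in \cite{Us}.}
are $\Wb^E_{ij}=\Wb_{i00j}$ and $\Wb^B_{ij}=(*\Wb)_{i00j}$. Since the
anti-self-dual part of $dx\wedge e^j$ is $\frac12\Sigma^j$, we have
\begin{equation}\label{eq:EB}
\Wb^B_{ij}-\Wb^E_{ij}=\langle\Wb\Sigma^i,dx\wedge e^j\rangle
=\tfrac12\langle\Wb\Sigma^i,\Sigma^j\rangle=\Wb^-_{ij}.
\end{equation}

\subsection{Poincar\'e--Einstein metrics}

Let $s$ be the scalar curvature of $h_0$ and $G=\Ric(h_0)-\frac s2h_0$ its
Einstein tensor. We call $g$ \emph{asymptotically Poincar\'e--Einstein to
order $k$} if $|\Ric(g)+3g|_g=o(x^k)$. The first steps of the
Fefferman--Graham expansion (\cite{FG}, \cite[\S2]{Gr}) give, for every
$h_0\in\cinf$,
\begin{equation}\label{eq:PE}
h_1=0,\quad h_2=-\Ric(h_0)+\tfrac s4h_0\quad\text{if }k\geq2,
\qquad\qquad \tr_{h_0}h_3=0\quad\text{if }k\geq3 .
\end{equation}

\section{The Nahm pole boundary condition}

\subsection{Nahm poles and self-duality}

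Let $E\to X$ be an $\SU(2)$ bundle. It is trivial over the collar, because
$Y$ has dimension three. Fix a basis of $\su(2)$ with
$[\mathfrak s_i,\mathfrak s_j]=\varepsilon_{ijk}\mathfrak s_k$. Then
$\Tr(\mathfrak s_i\mathfrak s_j)=-\frac12\delta_{ij}$, where $\Tr$ is the trace
on $\mathbb C^2$. Repeated indices are summed from 1 to 3. Polyhomogeneity is
recalled in \S\ref{sec:phg}. The following is the definition of \cite{Us},
written in a frame.

\begin{defn}\label{def:nahm}
An $\SU(2)$ connection $A$ on $E$ over the interior of $X$ is a
\emph{$0$-connection with a Nahm pole} if its connection form, in a smooth
frame over the collar, is
\[
\theta/x+b,\qquad\theta=\theta^i\mathfrak s_i ,
\]
where $\theta^1,\theta^2,\theta^3$ is a positive orthonormal coframe of $h_0$,
and $b$ is a polyhomogeneous 1-form whose exponents have real part $>-1$.
It is \emph{smooth} if $b$ is smooth up to $Y$, and \emph{log-smooth of order
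$2$} if the expansion of $xb$ has only terms $x^k(\log x)^l$ with $k$ an
integer and $k\geq2l$. It is a \emph{$0$-instanton} if $*F_A=F_A$.
\end{defn}

The \emph{soldering form} $\theta$ identifies $TY$ with $\su(E|_Y)$, and so
makes $E|_Y$ a spinor bundle of $h_0$. Replacing $h_0$ by $e^{2\psi}h_0$
replaces $\theta$ by $e^\psi\theta$. The \emph{residue} of $A$ is this
collection of soldering forms. Gauge transformations are taken to be
polyhomogeneous, and smooth up to terms whose exponents have positive real
part. They conjugate $\theta$, and they take $0$-instantons to $0$-instantons.

For an $\su(2)$-valued 2-form $F=F^i\mathfrak s_i=dx\wedge p+q$, with $p,q$
tangential, set
\[
\Pi(F):=p+\star q=\langle F^i,\Sigma^j\rangle\,e^j\mathfrak s_i .
\]
Then $F$ is self-dual if and only if $\Pi(F)=0$.

\subsection{One-forms as matrices}

Given a positive orthonormal coframe $e^i$ on a level set, we identify a
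tangential 1-form $a=a_{ij}e^j\mathfrak s_i$ with the matrix $(a_{ij})$. Thus
$e:=e^i\mathfrak s_i$ is the identity matrix $I$. The first component of
$\frac12[a\wedge a]$ is $a^2\wedge a^3$, whose Hodge star is the cross product
of the second and third rows of $a$. Hence, with $\cof$ the cofactor matrix,
\begin{equation}\label{eq:cof}
\tfrac12\star[a\wedge a]=\cof a,\qquad
\star[e\wedge a]=La:=(\tr a)I-a^T .
\end{equation}
The second identity is the polarization of the first, since
$\cof(tI+a)=t^2I+tLa+\cof a$. Note that
\begin{equation}\label{eq:spec}
L=-1,\ 1,\ 2\quad\text{on symmetric trace-free, skew, and scalar matrices,
respectively.}
\end{equation}
For a function $f$, the matrix $\star(d^Y\!f\wedge e)$ has entries
$\varepsilon_{ijk}\,e_k(f)$ and is therefore \emph{skew}. Here $d^Y$ is the
exterior derivative along the level set.

The Levi-Civita spin connection $\omega$ of the level set is characterized by
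$d^Y_\omega e=0$. At $x=0$ we take $e=\theta$, and write $\omega_0$ and
$\star_0$. The curvature of $\omega_0$ is given by the usual
three-dimensional identity $\star_0f_{\omega_0}=G$.

\section{Asymptotic expansion of 0-instantons}

\subsection{The geodesic normal form}\label{sec:normal}

Let $A$ be a $0$-instanton and $c\,dx$ the normal component of $b$. By Lemma
\ref{lem:ode}, the solution of $\partial_x\Phi=-c\Phi$, $\Phi|_Y=1$, is a gauge
transformation on the collar, smooth if $A$ is smooth. It extends from a
smaller collar to $X$ as $\exp(\chi\log\Phi)$, where $\chi$ is a cutoff
supported where $\Phi$ is close to $1$.

After applying $\Phi$, the connection form is tangential near $Y$, and it
still has the form of Definition \ref{def:nahm} with the same $\theta$. This
form is the \emph{geodesic normal family} $\alpha(x)$, a family of connections
on $E|_Y$. If $A$ is smooth, then so is $\alpha-\theta/x$. Writing $f_\alpha$
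for the curvature of $\alpha(x)$ on $Y$, we have
$F_A=dx\wedge\partial_x\alpha+f_\alpha$. So self-duality reads
\begin{equation}\label{eq:SD}
\Pi(F_A)=\partial_x\alpha+\star f_\alpha=0 .
\end{equation}

\subsection{An approximate 0-instanton}

Extend the coframe $\theta^i$ to a coframe $e^i(x)$ by $\gb$-parallel transport
along $\partial_x$. In this subsection and in the proof of Theorem
\ref{thm:expansion}, matrices refer to $e^i(x)$.

Let $D$ be the Levi-Civita connection of $\gb$ on $\Lambda^-$, written in the
frame $\Sigma^i$. We regard it as $\su(2)$-valued, by identifying
$\mathfrak s_i$ with the cross product by the $i$th basis vector. It is smooth
up to $Y$ and tangential, and
\begin{equation}\label{eq:D}
\partial_xe=-S,\qquad D=\omega-S,\qquad \Pi(F_D)=-2\Wb^--\tfrac16\sbar\,I .
\end{equation}
The last identity is \eqref{eq:block} in our notation. All three are checked
in Lemma \ref{lem:collar}.

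\begin{prop}\label{prop:key}
Let $B=D+\left(\frac1x+\frac H2\right)e$. Then $N:=-\Pi(F_B)$ is smooth up to
$Y$, and
\[
\symmtf N=2\Wb^- .
\]
\end{prop}

\begin{proof}
By \eqref{eq:D} and \eqref{eq:cof},
\[
\Pi(d_De)=\partial_xe+\star\bigl(d^Y_\omega e-[S\wedge e]\bigr)=-S-LS=-HI .
\]
For any function $\varphi$, the curvature of $D+\varphi e$ is
$F_D+d\varphi\wedge e+\varphi\,d_De+\frac12\varphi^2[e\wedge e]$. Therefore
\begin{equation}\label{eq:ansatz}
\Pi(F_{D+\varphi e})=-2\Wb^-
+\bigl(\partial_x\varphi+\varphi^2-H\varphi-\tfrac16\sbar\bigr)I
+\star(d^Y\!\varphi\wedge e).
\end{equation}
The three terms are symmetric trace-free, scalar and skew, respectively.
For $\varphi=\frac1x+\frac H2$ we have
$\partial_x\varphi+\varphi^2-H\varphi=\frac12\partial_xH-\frac14H^2$ and
$d^Y\!\varphi=\frac12d^Y\!H$, both of which are smooth.
\end{proof}

\begin{rem}
Suppose that $\varphi=\rho'/\rho$ for a function $\rho(x)$. Then $D+\varphi e$
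is the Levi-Civita connection of $\rho^2\gb$ on $\Lambda^-$, and the scalar
term in \eqref{eq:ansatz} is $\rho^{-1}$ times the conformal Laplacian of
$\rho$. This is the 't Hooft ansatz. On the flat half-space, the harmonic
function $\rho=x$ gives the model Nahm pole.
\end{rem}

\subsection{Asymptotic expansions}

\begin{thm}\label{thm:expansion}
The geodesic normal family of a $0$-instanton has an expansion
\begin{equation}\label{eq:expansion}
\alpha(x)\sim\theta x^{-1}+\alpha_0+\sum_{k\geq1}\ \sum_{0\leq l\leq(k+1)/2}
\alpha_{k,l}\,x^k(\log x)^l .
\end{equation}
Put $\alpha_1=\alpha_{1,0}$ and $\beta=\symmtf\alpha_1$. Then:
\begin{enumerate}
\item $\alpha_0=\omega_0-2S_0+\frac12H_0I$, which equals $\omega_0$ if and only
if $h_1=0$;
\item $\alpha_{1,1}=2\Wb^-_0$, and this, $\sk\alpha_1$ and $\tr\alpha_1$ are
determined by $h_0,h_1,h_2$;
\item each smooth symmetric trace-free $\beta$ occurs for exactly one formal
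solution \eqref{eq:expansion} of \eqref{eq:SD};
\item for $k\geq2$, $\alpha_{k,l}$ is a differential expression in $\beta$ and
$h_0,\dots,h_{k+1}$;
\item there are no log terms if and only if $\alpha_{1,1}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $u=\alpha-B$. Since $B-\theta/x$ is smooth, the matrix $u$ has an expansion
\[
u\sim\sum_{\Re\gamma>-1}x^\gamma u_\gamma(\ell),\qquad\ell=\log x,
\]
where each $u_\gamma$ is a polynomial in $\ell$. Let $\dot u$ be the entrywise
$x$-derivative of $u$. By \eqref{eq:D}, the $x$-derivative of $u$ as a 1-form
is $\dot u-uS$. Applying $\Pi$ to $F_A=F_B+d_Bu+\frac12[u\wedge u]$ turns
\eqref{eq:SD} into
\begin{equation}\label{eq:fuchs}
\dot u+x^{-1}Lu=N-Ku-\cof u,\qquad Ku:=\star d^Y_Du-uS+\tfrac12HLu .
\end{equation}
The operator $K$ differentiates only along $Y$ and has smooth coefficients.
Write $K\sim\sum K_jx^j$ and $N\sim\sum N_jx^j$, with $N_j=0$ unless $j$ is a
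nonnegative integer. Let $\cof(\cdot,\cdot)$ be the symmetric bilinear map
associated with $\cof$. The terms of order $x^{\gamma-1}$ in \eqref{eq:fuchs}
give
\begin{equation}\label{eq:rec}
(\partial_\ell+\gamma+L)u_\gamma=N_{\gamma-1}-\sum_{j\geq0}K_ju_{\gamma-1-j}
-\sum_{\mu+\nu=\gamma-1}\cof(u_\mu,u_\nu).
\end{equation}
Every $u_\mu$ on the right has $\Re\mu<\Re\gamma$, because all exponents have
real part $>-1$. If $\gamma\neq1$, then $\gamma+L$ is invertible by
\eqref{eq:spec}, so $\partial_\ell+\gamma+L$ is a degree-preserving bijection
on polynomials in $\ell$.

Suppose that $u_\gamma\neq0$ for some $\gamma$ which is not a positive integer,
and choose such a $\gamma$ with least real part. Any nonzero term on the right
of \eqref{eq:rec} would force $\gamma$ to be a positive integer. So the right
side vanishes and $u_\gamma=0$, a contradiction. Only positive integer
exponents therefore occur.

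For $\gamma=1$, equation \eqref{eq:rec} is $(\partial_\ell+1+L)u_1=N_0$. The
eigenvalues of $1+L$ are $0,2,3$. By Proposition \ref{prop:key}, the polynomial
solutions are
\begin{equation}\label{eq:u1}
u_1=2\Wb^-_0\,\ell+\beta'+\tfrac12\sk N_0+\tfrac19(\tr N_0)I ,
\end{equation}
where $\beta'$ is an arbitrary symmetric trace-free tensor, independent of
$\ell$.

For $\gamma=k\geq2$, equation \eqref{eq:rec} has a unique solution $u_k$, given
the earlier terms. Inductively $\deg u_k\leq(k+1)/2$, since
$\frac{\mu+1}2+\frac{\nu+1}2=\frac{k+1}2$ when $\mu+\nu=k-1$. If $\Wb^-_0=0$,
the same induction gives $\deg u_k\leq0$ for all $k$.

Now return to $\alpha=B+u_{ij}e^j\mathfrak s_i$, where
$e=\theta-xS_0+O(x^2)$ is smooth. We obtain \eqref{eq:expansion}, assertion
(5), the value of $\alpha_{1,1}$, and
\[
\alpha_0=(B-\theta/x)|_{x=0}=\omega_0-2S_0+\tfrac12H_0I .
\]
Taking the trace and the trace-free part shows that $\alpha_0=\omega_0$
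exactly when $S_0=0$.

It remains to count derivatives. The $x^j$ coefficient of $e$ involves only
$h_0,\dots,h_j$. Those of $B-\theta/x$ and $K$ involve only
$h_0,\dots,h_{j+1}$, and that of $N$ only $h_0,\dots,h_{j+2}$. Thus
$\alpha_1-\beta'$ is determined by $h_0,h_1,h_2$, which gives (2) and (3).
Assertion (4) follows from \eqref{eq:rec} by induction.
\end{proof}

For completeness, we recover the form in which the first coefficients are
given in \cite[Theorem 5.10]{Us}. From now on matrices refer to the fixed
coframe $\theta^i$, so that $h_0=I$. Expand the Hodge star on 1-forms as
$\star\sim\sum\star_jx^j$. The operator $\star_0\star$ multiplies matrices on
the right by $M=(\det h)^{1/2}h^{-1}$. If $h_1=0$, then
\begin{equation}\label{eq:M}
M=I+\tfrac12(\tr\kappa)I-\kappa+O(x^4),\qquad
\kappa:=h-I=h_2x^2+h_3x^3+O(x^4).
\end{equation}

\begin{cor}\label{cor:explicit}
We have $d^Y_{\alpha_0}\theta=\star_1\theta$. With
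$Z=\star_0(\star_2\theta-f_{\alpha_0})$, we have
\[
\alpha_{1,1}=\symmtf Z,\qquad\sk\alpha_1=\tfrac12\sk Z,\qquad
\tr\alpha_1=\tfrac13\tr Z .
\]
In particular,
\begin{equation}\label{eq:O-geodesic}
\alpha_{1,1}=-\tf\bigl(h_2+\Ric(h_0)\bigr)\qquad\text{if }h_1=0 .
\end{equation}
\end{cor}

\begin{proof}
Insert \eqref{eq:expansion} into $\star\partial_x\alpha+f_\alpha=0$. The
$x^{-1}$ term is $d^Y_{\alpha_0}\theta-\star_1\theta=0$. The constant term is
$\alpha_{1,1}+(1+L)\alpha_1=Z$, which we decompose using \eqref{eq:spec}. If
$h_1=0$, then $\alpha_0=\omega_0$, and \eqref{eq:M} gives
$Z=\frac12(\tr h_2)I-h_2-G$.
\end{proof}

\subsection{The 0-instanton obstruction tensor}

Let $\mathcal O$ be the symmetric 2-tensor on $Y$ obtained from
$\alpha_{1,1}=2\Wb^-_0$ by lowering an index with $h_0$.

\begin{thm}\label{thm:obstruction}
The tensor $\mathcal O$ equals $2(\Wb^B_0-\Wb^E_0)$ and depends only on the
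conformal class of $g$. It vanishes if $g$ is conformal to a metric which is
asymptotically Poincar\'e--Einstein to second order.

Every $0$-instanton $A$ is gauge equivalent to one which is log-smooth of
order $2$. It is gauge equivalent to a smooth one if and only if
$\mathcal O=0$, that is, if and only if $\Wb^-$ vanishes along $Y$.
\end{thm}

\begin{proof}
The formula is \eqref{eq:EB}. Multiplying $\gb$ by $e^{2\psi}$ multiplies
$\Wb^-$ by $e^{-2\psi}$ and $h_0$ by $e^{2\psi}$. It changes the identification
$\Sigma$ along $Y$ only by a scalar, which has no effect on endomorphisms.
So $\mathcal O$ is unchanged. The vanishing statement then follows from
\eqref{eq:PE} and \eqref{eq:O-geodesic}.

In the gauge of \S\ref{sec:normal}, $A$ is log-smooth of order 2 by
\eqref{eq:expansion}. If $\mathcal O=0$, it is smooth in that gauge by Theorem
\ref{thm:expansion}(5). Conversely, a smooth gauge transform of $A$ is a
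$0$-instanton whose geodesic normal family has no log terms. Theorem
\ref{thm:expansion}(2), applied to it, gives $\Wb^-_0=0$.
\end{proof}

\section{The renormalized Yang--Mills energy}

For small $t>0$ let $X_t=X\setminus([0,t)\times Y)$. The truncated energy of a
$0$-instanton is
\[
\EYM(A,h_0,t)=\frac1{8\pi^2}\int_{X_t}|F_A|^2\,\dVol_g
=-\frac1{8\pi^2}\int_{X_t}\Tr(F_A\wedge F_A).
\]
The Chern--Simons invariant is
\[
\CS_X(Y,\cinf)=\frac1{8\pi^2}\int_X\Tr(F_C\wedge F_C),
\]
where $C$ is any connection on $E$, smooth up to $Y$, which restricts to
$\omega_0$ on $Y$. Recall the transgression formula \cite{CS}
\[
\Tr(F_{C+a}\wedge F_{C+a})-\Tr(F_C\wedge F_C)
=d\Tr\bigl(2a\wedge F_C+a\wedge d_Ca+\tfrac23a\wedge a\wedge a\bigr).
\]
Put $\langle a,a'\rangle=a_{ij}a'_{ij}$ and $\curl=\star_0d^Y_{\omega_0}$. The
operator $\curl$ is formally self-adjoint and $\curl I=0$. We have
$\Tr(a\wedge\star_0a')=-\frac12\langle a,a'\rangle\dVol_{h_0}$ and
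$\langle a,\cof a\rangle=3\det a$. So on a copy of $Y$ where $C$ restricts to
$\omega_0$, the transgression 3-form is
\begin{equation}\label{eq:transgression}
-\bigl(\langle a,G\rangle+\tfrac12\langle a,\curl a\rangle+\det a\bigr)\dVol_{h_0}.
\end{equation}

In particular $\CS_X$ does not depend on $C$. For a given residue it does not
depend on $h_0\in\cinf$ either, by the following classical argument. Under a
variation $\delta\theta=\psi\theta$, the equation $d^Y_{\omega_0}\theta=0$ gives
$L\,\delta\omega_0=-\star_0(d^Y\!\psi\wedge\theta)$, so $\delta\omega_0$ is
skew. By \eqref{eq:transgression}, the variation of $\CS_X$ is a multiple of
$\int_Y\langle\delta\omega_0,G\rangle$, which vanishes because $G$ is
symmetric. Here and below, integrals over $Y$ are taken against $\dVol_{h_0}$.

\begin{thm}\label{thm:energy}
Let $A$ be a $0$-instanton and suppose that $h_1=0$. Put $\sigma=\int_Ys$ and
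$\tau_j=\int_Y\tr_{h_0}h_j$. Then
\[
\EYM(A,h_0,t)=\frac{\Vol(Y,h_0)}{8\pi^2}\,t^{-3}
+\frac{\tau_2-2\sigma}{48\pi^2}\,t^{-1}
-\CS_X(Y,\cinf)+\frac{\tau_3}{64\pi^2}+O(t\log^2t),
\]
and the error is $O(t)$ if $\mathcal O=0$. In particular, if $g$ is
asymptotically Poincar\'e--Einstein to third order, then for every
$h_0\in\cinf$
\[
\EYM(A,h_0,t)=\frac{\Vol(Y,h_0)}{8\pi^2}\,t^{-3}
-\frac{3\sigma}{64\pi^2}\,t^{-1}-\CS_X(Y,\cinf)+O(t).
\]
\end{thm}

\begin{proof}
Let $\lambda=1$ if $\mathcal O=0$, and $\lambda=|\log x|$ otherwise. Work in the
gauge of \S\ref{sec:normal}. By Theorem \ref{thm:expansion},
\[
\alpha=\omega_0+a,\qquad a=x^{-1}I+v,
\]
where $v$ and its tangential derivatives are $O(x\lambda)$, and
$\dot v=O(\lambda)$. Define
\[
T(x)=\int_Y\tr v .
\]
Choose $C$ equal to the pull-back of $\omega_0$ near $Y$, so that
$\Tr(F_C\wedge F_C)=0$ there. Stokes' theorem and \eqref{eq:transgression}
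give, with the right side evaluated at $x=t$,
\begin{align}
8\pi^2\bigl(\EYM(A,h_0,t)+\CS_X\bigr)
&=\int_Y\bigl(\det a+\langle a,G\rangle+\tfrac12\langle a,\curl a\rangle\bigr)\notag\\
&=\Vol(Y,h_0)\,t^{-3}+T(t)\,t^{-2}-\tfrac12\sigma t^{-1}+O(t\lambda^2).
\label{eq:energyT}
\end{align}
We used $\det a=x^{-3}+x^{-2}\tr v+O(x\lambda^2)$, $\tr G=-s/2$, and
$\int_Y\langle a,\curl a\rangle=\int_Y\langle v,\curl v\rangle$.

To find $T$, apply $\star_0\star$ to \eqref{eq:SD}, which becomes
\[
\dot aM+G+\curl a+\cof a=0 .
\]
Take the trace and integrate over $Y$. The curl term drops out, since
$\int_Y\langle I,\curl a\rangle=\int_Y\langle\curl I,a\rangle=0$. By
\eqref{eq:M} and \eqref{eq:cof},
\begin{align*}
\tr(\dot aM)&=-x^{-2}\bigl(3+\tfrac12\tr\kappa\bigr)+\tr\dot v+O(x^2\lambda),\\
\tr\cof a&=3x^{-2}+2x^{-1}\tr v+O(x^2\lambda^2).
\end{align*}
Hence
\[
x^{-2}(x^2T)'=\tfrac12(\sigma+\tau_2)+\tfrac12\tau_3x+O(x^2\lambda^2).
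\]
Since $x^2T\to0$ as $x\to0$, integration gives
$T=\frac16(\sigma+\tau_2)x+\frac18\tau_3x^2+O(x^3\lambda^2)$. Substituting in
\eqref{eq:energyT} proves the first formula.

In the Poincar\'e--Einstein case, \eqref{eq:PE} gives $h_1=0$,
$\tau_2=-\sigma/4$ and $\tau_3=0$, and \eqref{eq:O-geodesic} gives
$\mathcal O=0$. The second formula follows.
\end{proof}

\appendix
\section{Polyhomogeneity and collar geometry}

\subsection{Polyhomogeneity}\label{sec:phg}

Let $\mathcal A^\delta$ be the space of smooth functions on
$(0,\varepsilon]\times Y$ which are $O(x^\delta)$, together with all their
derivatives by $x\partial_x$ and by vector fields on $Y$. A function $f$ is
\emph{polyhomogeneous} if for every real $\delta$
\[
f-\sum_{\Re\gamma\leq\delta}x^\gamma f_\gamma(\log x)\in\mathcal A^\delta ,
\]
where the $f_\gamma$ are polynomials with coefficients in $C^\infty(Y)$, and
each of these sums is finite. Its \emph{exponents} are the
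$\gamma\in\mathbb C$ with $f_\gamma\neq0$. The same terms apply to the
components of a form with respect to $dx$ and a coframe on $Y$.

Such expansions are unique. They can be multiplied and differentiated term by
term, and integrated from $x=0$ when all exponents have real part $>-1$. The
function is smooth up to $Y$ exactly when its expansion is a power series
in $x$. See \cite{Ma} for background.

\begin{lem}\label{lem:ode}
Let $c$ be $\su(2)$-valued and polyhomogeneous, with exponents of real part
$>-1$. Then $\partial_x\Phi=-c\Phi$, $\Phi|_{x=0}=1$, has a unique continuous
solution. It is $\SU(2)$-valued, and $\Phi-1$ is polyhomogeneous with exponents
of positive real part. If $c$ is smooth, so is $\Phi$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $c\in\mathcal A^{\delta-1}$, and put
$Jf=-\int_0^xcf\,dx$. For each $m$, the norm of $c(x)$ in the Banach algebra of
$C^m$ matrix functions on $Y$ is integrable in $x$. So the Picard series
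$\Phi=\sum_kJ^k1$ converges uniformly in each $C^m$ to the unique solution,
which is $\SU(2)$-valued because $c$ is $\su(2)$-valued. The equation
$x\partial_x\Phi=-xc\Phi$ then gives $\Phi\in\mathcal A^0$. For $\mu\geq0$, $J$
maps $\mathcal A^\mu$ to $\mathcal A^{\mu+\delta}$. Hence
\[
\Phi-\sum_{k<n}J^k1=J^n\Phi\in\mathcal A^{n\delta}\qquad\text{for all }n .
\]
Each $J^k1$ is polyhomogeneous and lies in $\mathcal A^{k\delta}$, so
$\Phi-1$ has the stated form. The last assertion is standard ODE theory.
\end{proof}

\subsection{Anti-self-dual forms in a geodesic collar}

\begin{lem}\label{lem:collar}
Let the coframe $e^i(x)$ be parallel along $\partial_x$. Then $D$ is tangential
and \eqref{eq:D} holds.
\end{lem}

\begin{proof}
For $V$ tangent to $Y$, we have
$(\partial_xe^i)(V)=e^i(\overline\nabla_V\partial_x)=-e^i(SV)$. This is the
first identity. The frame $\Sigma^i$ is parallel along $\partial_x$, so $D$ is
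tangential.

Let 2-forms act on 1-forms by
$(p\wedge q)\cdot z=\langle p,z\rangle q-\langle q,z\rangle p$, and on 2-forms
as derivations. For tangential $p,v$ write $p\times v=\star(p\wedge v)$. The
form $\star p$ kills $dx$ and acts on $v$ by $p\times v$, while
\[
(dx\wedge p)\cdot(dx\wedge v)=\star(p\times v),\qquad
(dx\wedge p)\cdot\star v=dx\wedge(p\times v).
\]
So both $\star p$ and $dx\wedge p$ send $\Sigma(v)$ to $\Sigma(p\times v)$. In
other words, a 2-form $\xi$ acts on $\Lambda^-$ as
$\langle\xi,\Sigma^i\rangle\mathfrak s_i$.

In the coframe $dx,e^i$, the connection form of $\gb$ evaluated on $V$ is the
2-form $\omega^i(V)\star e^i-dx\wedge(SV)^\flat$. Hence $D=\omega-S$. The
curvature of $\gb$, evaluated on any two vectors $U,V$, is the 2-form
$-\mathcal R(U^\flat\wedge V^\flat)$. Hence $F_D^i=-\mathcal R\Sigma^i$, and by
\eqref{eq:block}
\[
\Pi(F_D)_{ij}=-\langle\mathcal R\Sigma^i,\Sigma^j\rangle
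=-2\Wb^-_{ij}-\tfrac16\sbar\,\delta_{ij}.\qedhere
\]
\end{proof}

\end{document}
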